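# Pólya and Donsker theorems for random walks on cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonis, Decreusefond, Tran and Zhang introduced a random walk on $k$-cycles whose mean solves the Hodge heat equation. They asked about its recurrence, invariant measures and diffusive limit. We answer these questions on the $d$-dimensional cubical lattice. For $k\ge1$, a nonzero finite cycle collapses almost surely if and only if $k=d-1$. For $1\le k\le d-2$, a macroscopic cycle fills space with a unique self-sustaining equilibrium, and its fluctuations converge to the stochastic Hodge heat equation. The walk itself has a random limit as a current exactly when $d=2k\ge4$. On the triangulated two-dimensional torus we prove their flat-norm conjecture for initial cycles of bounded length, and identify the limit, which is deterministic.

## 1. Introduction

Let $X$ be an integer $k$-cycle of a cell complex. Call the $(k+1)$-cells *plaquettes*, and put $w=\partial^*X$, so that $w_\tau=\langle X,\partial\tau\rangle$. In the *cycle walk* of [1], each plaquette $\tau$ *fires* at rate $|w_\tau|$:
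$$X\longmapsto X-\operatorname{sgn}(w_\tau)\,\partial\tau .$$
We write $\mathcal L$ for the generator. The zero cycle is absorbing. For $k=0$ and $X_0=\delta_y-\delta_z$, this is a pair of simple random walks that annihilate on meeting. By Pólya's theorem, it is almost surely absorbed on $\mathbb Z^d$ exactly when $d\le2$.

### Previous results

The walks of Parzanchevski–Rosenthal [2], Mukherjee–Steenbergen [3], Rosenthal [4] and Catanzaro–Chernyak–Klein [5] are linked to the Hodge Laplacian through their expectations. For the cycle walk, [1] proves positive recurrence on finite complexes. For $k=1$ on the triangulated two-dimensional torus, it proves tightness assuming a conjectured flat-norm bound, and leaves uniqueness of the limit open. I know of no earlier survival theorem or scaling limit for $1\le k\le d-2$.

Gaussian gauge fields [6] also arise as limits of lattice Langevin dynamics [7]. There the noise and a Gibbs measure are given in advance. The cycle walk has no known equilibrium formula, and its noise acts only where the cycle is present.

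### Results

Theorems 1–3 concern the cubical lattice.

**Theorem 1 (Pólya dichotomy).** Start from a nonzero finite $k$-cycle in $\mathbb Z^d$, with $k\ge1$. If $k=d-1$, the walk is absorbed almost surely. If $k\le d-2$, it survives forever with positive probability. In the latter case, the boundary of a $(k+1)$-dimensional cube of side $L$ survives with probability at least $1-CL^{-c}$.

Let $\Delta$ be the componentwise lattice Laplacian and $P_t=\mathrm e^{t\Delta}$.

**Theorem 2 (equilibrium).** Let $1\le k\le d-2$. There is exactly one law $\nu$ on integer $k$-cycles of $\mathbb Z^d$, with infinite support allowed, such that:

- (a) $\nu$ is translation invariant and has all moments;
- (b) $\nu(\mathcal Lf)=0$ for every bounded local function $f$;
- (c) $\nu$ has no mean flux: $\nu\big((P_sX)(e)^2\big)\to0$ as $s\to\infty$, for every $k$-cell $e$;
- (d) $\nu(X\equiv0)=0$.

The number $\sigma^2=\nu(|w_\tau|)$ is positive and independent of $\tau$.

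A chain $x$ on $(\mathbb Z/n\mathbb Z)^d$ defines a current $[x](\phi)=\sum_e x(e)\int_{e/n}\phi$ on the unit torus. Let $W$ be a cylindrical Wiener process on $L^2$ forms of degree $k+1$. The *stochastic Hodge heat equation* is
$$dY_t(\phi)=Y_t(\Delta\phi)\,dt+\sigma\,dW_t(\mathrm d\phi).\tag{1}$$

**Theorem 3 (Donsker theorem).** Let $1\le k\le d-2$ and $s>d/2+1$. The following limits hold in law in $D([0,T],H^{-s})$ as $n\to\infty$.

1. Let $X_0$ be deterministic, with $\sum_{e\in B(y,\ell)}|X_0(e)|\le C\ell^k$ for all $y$ and $\ell\ge1$, and suppose $[X_0]\to\mathcal X_0\ne0$ weakly. Then $n^{k-d/2}[X_{n^2t}-P_{n^2t}X_0]$ converges to the solution of (1) with $Y_0=0$.
2. Let $X$ be stationary in a fixed nonzero homology class, with constant representative $H$. Then $n^{k-d/2}[X_{n^2t}-H]$ converges to the stationary solution of (1) with zero spatial mean.

The stationary solution is, at each time, white noise projected onto boundaries. For $k=d-2$, its Hodge dual is the field strength of the free Maxwell field.

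**Corollary.** For $1\le k\le d-1$ and initial cycles as in Theorem 3(1), the current $[X_{n^2t}]$ behaves as follows.

| Range | Behaviour |
|---|---|
| $d<2k$, or $d=2$ | converges to the deterministic flow $\mathrm e^{t\Delta}\mathcal X_0$ |
| $d=2k\ge4$ | converges to the diffusion (1) started at $\mathcal X_0$ |
| $d>2k$ | is not tight for $t>0$ |

Thus the diffusion on currents sought in [1] exists, and first appears for surfaces in dimension four. In the original setting of [1] we obtain the following.

**Theorem 4.** Take the flat torus of [1], triangulated by equilateral triangles of side $2/n$. Suppose the initial 1-cycles have uniformly bounded length and converge to $\mathcal X_0$. Then the flat norm satisfies
$$\sup_n\mathbb E\sup_{t\le T}\big\|[X_{n^2t}]\big\|_\flat<\infty .$$
For every smooth $\phi$, $[X_{n^2t}](\phi)\to\mathcal X_0(\mathrm e^{t\Delta}\phi)$ in probability, uniformly on $[0,T]$. The same holds on the square grid.

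We do not compute $\sigma$, and we do not treat general triangulated manifolds.

### Method

The vector area of a cycle is a martingale. Integrality forces its time-averaged covariance to have trace more than $d-k$ times its largest eigenvalue (§3). A ratio above two is the transience criterion of Peres–Popov–Sousi [8], which we adapt to time averages in §4. Applied to multipole moments, it shows that the cycle leaves no holes (§5). A Fourier duality then identifies the local equilibrium (§6). That step is inspired by the "extinction or growth" arguments of [9, 10]. The link between Cauchy noise and sine-coupled phases is familiar from oscillator models [11].

## 2. Preliminaries

We work on $(\mathbb Z/n\mathbb Z)^d$ with $n$ large, or on $\mathbb Z^d$ (written $n=\infty$) with a finite initial cycle. A cell is a pair $(y,I)$ of a base point and a set of directions, its *type*. Distances and weights of cells refer to base points. The symbol $\nabla$ denotes nearest-neighbour differences in $y$.

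Since $\partial\partial^*+\partial^*\partial=-\Delta$ and $\partial X=0$,
$$X_t=P_tX_0+\sum_\tau\int_0^tP_{t-u}\partial\tau\;dN_\tau(u).\tag{2}$$
Here the $N_\tau$ are orthogonal martingales with jumps $\pm1$ and $d\langle N_\tau\rangle=|w_\tau|\,dt$.

Let $p_t$ be the kernel of $P_t$. We use the local central limit theorem for its differences, and the standard bound
$$|\nabla^jp_t(y)|\le C_j(1+t)^{-(d+j)/2}\mathrm e^{-|y|/\sqrt{1+t}}\qquad(t\le n^2).\tag{3}$$
Also $\frac d{dt}\|p_t\|_2^2=-2\sum_j\|\nabla_jp_t\|_2^2$, so by symmetry
$$\int_s^\infty\|\nabla_jp_t\|_2^2\,dt\le\frac{p_{2s}(0)}{2d}.\tag{4}$$

**Lemma 1.** Any two cycle walks can be coupled so that their difference is a cycle walk.

*Proof.* Give each $\tau$ a Poisson process of points $(t,\theta)$ with Lebesgue intensity on $\mathbb R_+\times\mathbb R$. At such a point, subtract $(\mathbf 1_{\theta<w_\tau}-\mathbf 1_{\theta<0})\partial\tau$. Use the same points for both walks. Their difference jumps by $-\operatorname{sgn}(w_\tau-w'_\tau)\partial\tau$ at rate $|w_\tau-w'_\tau|$. ∎

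Call a family of walks *tame* if, for every $p\ge2$,
$$\|P_sX_t(e)\|_{L^p}\le C_p(1+s)^{-1/2}\qquad(0\le s\le n,\ t\ge0,\ \text{all }e).\tag{5}$$

**Lemma 2.** For $k\le d-1$, walks with the initial density bound of Theorem 3(1) are tame. So are stationary walks in a fixed homology class.

*Proof.* The density bound and (3) give $\|P_sX_0\|_\infty\le C(1+s)^{-1/2}$ for $s\le n$. Comparison with a linear birth process shows that $m_p=\sup_{u\le t,e}\|X_u(e)\|_{L^p}$ is finite. The Burkholder–Rosenthal inequality, (2) and (4) give
$$\|P_sX_t(e)\|_{L^p}\le\|P_{s+t}X_0\|_\infty+C_p(1+m_p^{1/2})(1+s)^{-1/2}.$$
Taking $s=0$ bounds $m_p$ uniformly, and (5) follows.

On the torus, start from any $x$ in the given class. Then $P_tx\to H$ and $\|H\|_\infty\le C/n$. The kernel in (4) is integrable, so the same inequalities hold for $\limsup_{t\to\infty}$, with constants independent of $x$. Truncation and dominated convergence transfer them to any stationary law. ∎

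**Until §8 we assume $1\le k\le d-2$**, except where stated.

## 3. The trace inequality

Fix a small $\lambda>0$. Call a positive weight $\psi$ *regular* if $\psi(y)\le \mathrm e^{\lambda^3|y-z|}\psi(z)$ for all $y,z$. Then $P_t\psi\le\mathrm e^{C\lambda^3t}\psi$. Write $\|x\|_\psi^2=\sum_e\psi(e)x(e)^2$.

For an initial cycle $x$, write $\overline f=\int_0^\infty\mathrm e^{-\lambda t}\mathbb E_xf(X_t)\,dt$, and put
$$u_\tau(x)=\overline{|w_\tau|},\qquad a_I=\sum_y\psi(y)u_{(y,I)}(x),\qquad a=\sum_Ia_I,\qquad q=\int_0^\infty\mathrm e^{-\lambda t}\|P_tx\|_\psi^2\,dt .$$

**Lemma 3.** There is $\kappa>d-k$ such that, for all small $\lambda$, regular $\psi$, cycles $x$ and types $I$,
$$a\le C\lambda^{-d-1}\|x\|_\psi^2,\tag{6}$$
$$\kappa\,a_I\le a+Cq.\tag{7}$$

*Proof.* **Step 1: second moments.** By (4), and since $|\nabla_jp_t|\le1$,
$$\int_0^\infty\mathrm e^{-\lambda t}\sum_y\mathrm e^{\lambda^3|y|}(\nabla_jp_t(y))^2dt\le\frac1{2d}+2\int_0^\infty\mathrm e^{-\lambda t}\big(\mathrm e^{C\lambda^3(1+t)}-1\big)dt\le\frac1{2d}+C\lambda .$$
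Let $V_J=\overline{\sum_y\psi(y)X(y,J)^2}$ and $V=\sum_JV_J$. The Itô isometry in (2) gives
$$V_J\le q+\Big(\frac1{2d}+C\lambda\Big)\sum_{j\notin J}a_{J\cup j}.\tag{8}$$

**Step 2: growth.** The rate of change of $\mathbb E|X_t(e)|$ is at most $\sum_{\tau\supset e}\mathbb E|w_\tau|$. Gronwall's lemma gives $\mathbb E|X_t(e)|\le\sum_{e'}\mathrm e^{Ct-|e-e'|}|x(e')|$. By integrality,
$$\mathbb P(X_t(e)\ne0)\le\sum_{e'}x(e')^2\min(1,\mathrm e^{Ct-|e-e'|}).$$
Hence $O:=\overline{\sum_e\psi(e)\mathbf 1_{X(e)\ne0}}\le C\lambda^{-d-1}\|x\|_\psi^2$. Also $q\le C\lambda^{-1}\|x\|_\psi^2$.

Cauchy–Schwarz gives $a\le C\sqrt{VO}$, and (8) gives $V\le C(q+a)$. Therefore $a\le C(q+O)$, which proves (6). To justify finiteness, apply these inequalities first with a finite time horizon.

**Step 3: integrality.** We always have $|w_\tau|\le\sum_{e\subset\tau}X(e)^2$. Call $\tau$ *defective* if this inequality is strict. If $\tau$ is not defective, its faces, oriented as in $\partial\tau$, have values all in $\{0,1\}$ or all in $\{0,-1\}$.

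Put $D_I=\overline{\sum_y\psi(y)\mathbf 1\{(y,I)\text{ defective}\}}$. Then $a_I+D_I\le(2+C\lambda)\sum_{i\in I}V_{I\setminus i}$. Insert (8). The type $I$ occurs $k+1$ times, and every other type occurs at most once. Thus
$$(d-k)a_I+d\,D_I\le(1+C\lambda)a+Cq.\tag{9}$$

**Step 4: defects are accessible.** We claim that if $w_\tau\ne0$, some sequence of at most eleven allowed firings near $\tau$ reaches a state with a nearby defect of the same type as $\tau$.

Let $\mathcal P$ be the coordinate $(k+1)$-plane containing $\tau$. Choose cells $f\subset e\subset\tau$ of dimensions $k-1$ and $k$, and a plaquette $\tau'\supset e$ outside $\mathcal P$. Consider the charge $\partial(X|_{\mathcal P})(f)$. Firings in $\mathcal P$ preserve it, and firing $\tau'$ changes it by $\pm1$. If $w_{\tau'}=0$, firing $\tau$ makes $w_{\tau'}=\pm1$. So at most two firings make the charge nonzero.

Let $\tau_1,\dots,\tau_4$ be the coherently oriented plaquettes of $\mathcal P$ around $f$. With cyclic indices, $\partial\tau_i=e_i-e_{i+1}+(\text{faces not containing }f)$. The charge is $\pm\sum_iX(e_i)$. By symmetry, assume this sum is positive.

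Some $X(e_i)$ is then positive. Unless $\tau_i$ is defective, $w_{\tau_i}>0$, and we may subtract $\partial\tau_i$. Repeat. After nine steps, some $\partial\tau_i$ has been subtracted at least three times. A face of $\tau_i$ not containing $f$ belongs to none of the other three plaquettes, so its value has changed by at least three. It cannot have stayed in $\{-1,0,1\}$. This proves the claim.

**Step 5: strictness.** Let $B_j(y)$ be the set of states from which a defect of type $I$ near $y$ can be reached by at most $j$ firings near $y$. Here "near" means within a fixed radius large enough for Step 4. Then
$$\mathcal L\mathbf 1_{B_j(y)}\ge\mathbf 1_{B_{j+1}(y)}-\mathbf 1_{B_j(y)}\Big(1+\sum_{|\tau-y|\le C}|w_\tau|\Big).$$
For $f\ge0$ we have $\overline{\mathcal Lf}=\lambda\overline f-f(x)\le\overline f$. Also, states in $B_j(y)$ are nonzero within bounded distance of $y$.

Put $b_j=\overline{\sum_y\psi(y)\mathbf 1_{B_j(y)}}$ and $S=a+q$, so that $V\le CS$. Cauchy–Schwarz and Step 4 yield
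$$b_0\le CD_I,\qquad b_{j+1}\le C\sqrt{b_jS},\qquad a_I\le C\sqrt{b_{11}S}.$$
Thus either $a_I\le S/(d+1)$, or $D_I\ge cS$. In the first case (7) is immediate. In the second it follows from (9), for small $\lambda$. ∎

## 4. Active martingales do not return to zero

Fix $\eta$ with $2/\kappa<\eta<2/(d-k)$. Let $D\ge1$, $r\le n$ and $T\le r^D$. A *frame at scale $r$* consists of deterministic vectors $\beta_t(\tau)$ in a real separable Hilbert space and weights $0<\varphi_t(y)\le1$, for $t\in[0,T]$, such that:

- **(F1)** $\sum_y\varphi_t(y)^2\le r^D$;
- **(F2)** $|\nabla\beta|+|\partial_t\beta|+|\nabla\varphi|\le r^{-1/2}\varphi$;
- **(F3)** the Gram matrix of $(\beta_t(y,I))_I$ has eigenvalues in $[\eta\varphi_t(y)^2,\varphi_t(y)^2]$.

Set $M_t=M_0+\sum_\tau\int_0^t\beta_s(\tau)\,dN_\tau(s)$, where $M_0$ is any function of $X_0$. Set $z_t=\sum_e\varphi_t(e)^2|X_t(e)|$.

**Proposition 4.** There is $c_0>0$, depending only on $d$ and $k$, such that for tame walks
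$$\mathbb P\Big(\int_0^Tz_t\,dt\ge r^{1/2},\quad|M_T|+\|\varphi_TX_T\|_2\le1\Big)\le r^{-c_0}.$$
This holds for all $r$ above a threshold depending on $D$ and the constants in (5).

*Proof.* Take $\lambda=r^{-1/(64(d+1))}$. Then $\varphi_t^2$ is regular. Let $a_t,q_t$ be the quantities of §3 for the state $X_t$ and the weight $\varphi_t^2$. Put $A_t=\sum_\tau\varphi_t(\tau)^2|w_\tau(t)|$. Below, $\mathrm{err}_t$ denotes nonnegative terms with $\mathbb E\int_0^T\mathrm{err}_t\,dt\le1$.

**Step 1: two comparisons.** We claim
$$z_t\le C\lambda^{-1/8}A_t+\mathrm{err}_t,\qquad\lambda q_t\le C\lambda^{1/8}A_t+\mathrm{err}_t.\tag{10}$$
By (5), for each $e$, $t$ and $s\le r$, the bounds
$$|P_{\lambda^{-1/8}}X_t(e)|\le\tfrac12,\qquad|P_sX_t(e)|\le\lambda^{-1/4}(1+s)^{-1/2}$$
fail with probability smaller than every power of $r$. By (F1) and Cauchy–Schwarz, their failures contribute only to $\mathrm{err}_t$. So do times $s>r$ in the integral defining $q_t$.

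When the first bound holds, integrality gives
$$|X(e)|\le2\big|X(e)-P_{\lambda^{-1/8}}X(e)\big|=2\Big|\int_0^{\lambda^{-1/8}}P_s\partial w(e)\,ds\Big|.$$
Summing with weights proves the first claim. The second bound gives
$$\lambda q_t\le\lambda^{-1/4}z_t\int_0^\infty\lambda\mathrm e^{-\lambda s/2}(1+s)^{-1/2}ds+\mathrm{err}_t\le C\lambda^{1/4}z_t+\mathrm{err}_t,$$
and the second claim follows.

**Step 2: predicted covariance.** Define the positive operator
$$U_t=\sum_\tau u_\tau(X_t)\,\beta_t(\tau)\otimes\beta_t(\tau).$$
For a unit vector $\xi$ and a small fixed $\delta>0$, the weights $\psi_I(y)=\langle\xi,\beta(y,I)\rangle^2+\delta\varphi(y)^2$ are regular. By (F3), $\sum_I\psi_I\le(1+C\delta)\varphi^2$. Apply (7) to type $I$ with weight $\psi_I$, and sum over $I$. This gives $\kappa\|U_t\|\le(1+C\delta)a_t+Cq_t$.

Since $\operatorname{tr}U_t\ge\eta a_t$ and $\eta\kappa>2$, there is $\alpha\in(0,1)$ with
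$$(2+2\alpha)\|U_t\|\le\operatorname{tr}U_t+Cq_t.\tag{11}$$

Lemma 1 gives $|u_{\tau'}(x\pm\partial\tau)-u_{\tau'}(x)|\le u_{\tau'}(\partial\tau)$. By (6), a firing of $\tau$ therefore changes $U$ by at most $C\lambda^{-d-1}\varphi(\tau)^2$ in trace norm.

The resolvent equation is $\mathcal Lu_\tau=\lambda u_\tau-|w_\tau|$. Hence the covariance rate of $M$ plus the drift of $U$ equals
$$B_t=\lambda U_t+\dot U_t,$$
where the dot differentiates only $\beta$. By (F2), $\dot U_t$ has trace norm $o(\lambda)\operatorname{tr}U_t$. So (11) implies
$$(2+\alpha)\|B_t\|-\operatorname{tr}B_t\le C\lambda q_t.\tag{12}$$

**Step 3: a Lyapunov function.** For $\rho\ge r^{1/16}$ put
$$g(v)=(1+|v|^2/\rho^2)^{-\alpha/2},\qquad F(v,U)=\mathbb E\,g(v+Z_U),$$
where $Z_U$ is a centred Gaussian vector with covariance $U$. Differentiating $F$ in $U$ in direction $B$ gives $\frac12\mathbb E\operatorname{tr}(B\,D^2g)$. In particular, $|\partial_v^i\partial_U^jF|\le C\rho^{-i-2j}$, using the trace norm in $U$. Direct differentiation also gives, for symmetric $B$,
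$$\operatorname{tr}(B\,D^2g)\le\rho^{-2}\big((2+\alpha)\|B\|-\operatorname{tr}B\big)^+.$$

Expand each jump of $F_t=F(M_t,U_t)$ to second order in $M$ and first order in $U$. The resulting drift is $\frac12\mathbb E\operatorname{tr}(B_tD^2g)$, where the expectation is over $Z_U$, with remainder at most $C\rho^{-3}\lambda^{-d-1}A_t$. By (10) and (12), the drift of $F_t$ is at most
$$C\rho^{-2}\big(\lambda^{1/8}A_t+\mathrm{err}_t\big).\tag{13}$$

**Step 4: stopping.** Let $E$ be the event in the proposition, $M^*=\sup_{t\le T}|M_t|$, and $T_R=\inf\{t:|M_t|\ge R\}$. The jumps of $M$ have size at most one and $d\langle M\rangle\ge\eta A_t\,dt$. Thus $\mathbb E\int_0^{T_R\wedge T}A_t\,dt\le CR^2$ for $R\ge1$. By (10) and Markov's inequality,
$$\mathbb P(E,\ M^*<r^{1/8})\le C\lambda^{-1/8}r^{-1/4}.$$

For $R\ge r^{1/8}$ take $\rho=\lambda^{1/32}R$. For a standard normal $Z$, $\sup_{s\ge0}\mathbb E|1+sZ|^{-\alpha}$ is finite. Projecting onto the direction of $M_{T_R}$ therefore gives $F_{T_R}\le C(\rho/R)^\alpha$.

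On $E$, (6) gives $|M_T|^2+\operatorname{tr}U_T\le\rho^2$, so $F_T\ge1/2$ by Jensen's inequality. Integrating (13) from $T_R$ to $T_{2R}\wedge T$ yields
$$\mathbb P(E,\ R\le M^*<2R)\le C(\rho/R)^\alpha+C\rho^{-2}(\lambda^{1/8}R^2+1)\le C\lambda^{\alpha/32}.$$

Finally, Doob's inequality, (F1) and (5) give $\mathbb P(\sup_t|M_t-M_0|>r^{2D})\le Cr^{-2D}$. Outside this event, $E$ forces $M^*\le3r^{2D}$. Sum over the $O(\log r)$ dyadic values of $R$. ∎

### Proof of Theorem 1

By Lemma 1, the survival probability is subadditive in the initial cycle. Every finite cycle is a finite sum of cycles $\pm\partial\tau$.

Suppose $k=d-1$. From $\partial\tau$, the walk stays of the form $\partial\mathbf 1_S$, and $S$ evolves as a voter model. The size $|S|$ is a time-changed simple symmetric random walk, so it hits zero. Subadditivity gives absorption from every finite cycle.

Suppose $k\le d-2$, and start from the boundary of a cube of side $L$. These walks are tame uniformly in $L$. Let $\zeta$ be the absorption time. For each type $I$, choose a cochain $\ell^I$, linear in $y$, whose coboundary is the indicator of type $I$. As $\Delta\ell^I=0$, the vector area $(\langle X_t,\ell^I\rangle)_I$ is a martingale with increments $(\sum_ydN_{(y,I)})_I$. Its initial norm is $L^{k+1}$.

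By (6) with $\lambda=1/t$, the expected number of firings up to time $2t$ is at most $Ct^{d+1}L^k$. Put $t_0=L^{1/(d+1)}$. Chebyshev's inequality gives $\mathbb P(\zeta\le t_0)\le CL^{-k-1}$.

For $t\ge t_0$, the same bound shows that, with probability $1-O(1/t)$, all plaquettes touching the cycle up to time $2t$ lie in a fixed ball $B$ of radius $t^{(d+1)^2}$. Apply Proposition 4 with
$$r=t,\qquad T=2t,\qquad\varphi(y)=\mathrm e^{-\operatorname{dist}(y,B)/t},\qquad\beta(y,I)=\varphi(y)\mathbf e_I,$$
where the $\mathbf e_I$ are orthonormal and $M_0$ is the initial area. On the confinement event, $M$ equals the area, and $z_s\ge1$ for $s<\zeta\wedge T$. Hence $\mathbb P(t\le\zeta\le2t)\le Ct^{-c}$. Summing over $t=2^jt_0$ gives $\mathbb P(\zeta<\infty)\le CL^{-c}$.

By subadditivity and symmetry, each $\pm\partial\tau$ survives with positive probability. Any path from a nonzero cycle to zero passes through such a state. So every nonzero cycle survives with positive probability. ∎

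## 5. The cycle leaves no holes

Call a region *vacant* if $X$ vanishes on it.

**Proposition 5.** There are $c,\varepsilon>0$ such that, for tame walks on the torus, all $y$ and $L\ge1$, and all $t\ge n^{2-\varepsilon}$,
$$\mathbb P\big(B(y,L)\text{ is vacant at time }t\big)\le CL^{-c}+\mathbb P(X_t=0).$$

We first construct suitable multipole fields. Let $G$ be the Newtonian potential on $\mathbb R^d$.

**Lemma 6.** For every large $m$ there is a $k$-form $\Phi$ on $\mathbb R^d\setminus\{0\}$, with values in a finite-dimensional Hilbert space, with these properties. Its coefficients are linear combinations of derivatives of $G$ of order $m$. The Gram matrix of the coefficients of $\mathrm d\Phi(y)$ has eigenvalues $|y|^{-2Q}$ and $\frac2{d-k}|y|^{-2Q}$, where $Q=m+d-1$.

*Proof.* Given a complex form $\Phi_0$ with such coefficients, take the family $(R^*\Phi_0)_{R\in O(d)}$. It has values in a finite-dimensional subspace of $L^2(O(d))$, viewed as a real Hilbert space.

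At a unit vector $y$, the Gram form of its exterior derivative is invariant under the stabilizer of $y$. Using reflections and permutations, it is a scalar $A$ on multivectors of the form $y\wedge\cdot$, and a scalar $A'$ on their orthogonal complement. Taking traces,
$$\frac{\int_{S^{d-1}}|\iota_y\mathrm d\Phi_0|^2}{\int_{S^{d-1}}|\mathrm d\Phi_0|^2}=\Big(1+\frac{d-k-1}{k+1}\cdot\frac{A'}A\Big)^{-1}.\tag{14}$$
For $A'/A=2/(d-k)$, the right side lies strictly between $1/2$ and $1$, because $1\le k\le d-2$. It suffices to find forms with ratios tending to $1/2$ and to $1$ as $m\to\infty$, and to take a weighted direct sum.

Let $v=(y_1+\mathrm iy_2)^m|y|^{2-d-2m}$, a nonzero multiple of $(\partial_1+\mathrm i\partial_2)^mG$. On the sphere,
$$\operatorname{grad}v=m(y_1+\mathrm iy_2)^{m-1}\big(\mathbf e_1+\mathrm i\mathbf e_2-2(y_1+\mathrm iy_2)y+O(1/m)\big).$$
The integrals thus concentrate on the unit circle of the $(1,2)$-plane. There the bracket tends to a phase times $-\mathbf e_{\rm rad}+\mathrm i\mathbf e_{\rm ang}$, in polar coordinates. So (14) tends to $1/2$ for $\Phi_0=v\,\mathrm dy_3\wedge\dots\wedge\mathrm dy_{k+2}$, and to $1$ for $\Phi_0=v\,\mathrm dy_2\wedge\dots\wedge\mathrm dy_{k+1}$. ∎

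**Lemma 7.** There is $c_1>0$, independent of $\varepsilon\in(0,1/4)$, such that the following holds for tame walks, large $r$ with $r^{1+\varepsilon}\le dn$, and every $y,t$. Outside an event of probability $r^{-c_1}$, either of the hypotheses

- **(A)** $B(y,r)\times[t,t+r^{2+\varepsilon}]$ is vacant,
- **(B)** $B(y,r^{1+\varepsilon})$ is vacant at time $t+r^2$,

implies that $B(y,3r)\times[t+r,t+r^2]$ is vacant.

*Proof.* Take $y=0$ and $t=0$. In each case we construct a frame with $\varphi\ge c$ on $B(0,4r)\times[0,r^2]$, such that the hypothesis forces $|M_T|+\|\varphi_TX_T\|_2\le1$ outside an event of probability $O(1/r)$. Frames are multiplied by a small constant, if needed, to make $\varphi\le1$.

This suffices. Proposition 4 then gives
$$\int_0^{r^2}\sum_{e\in B(0,4r)}|X_s(e)|\,ds\le Cr^{1/2},$$
so $B(0,4r)$ is vacant at some time before $r$. Only plaquettes with an occupied face can fire. Re-entering $B(0,3r)$ therefore takes at least $cr$ firings of plaquettes inside $B(0,4r)$. Their compensator up to time $r^2$ is at most $Cr^{1/2}$, so this has probability $O(r^{-1/2})$.

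**Frame for (B).** Take $T=r^2$, $\omega(y)=\mathrm e^{-|y|/(r\log r)}$, and, in $\ell^2$,
$$M_t=r^{d/2+1}\omega\,P_{2r^2-t}X_t,\qquad\beta_t(\tau)=r^{d/2+1}\omega\,P_{2r^2-t}\partial\tau .$$
Distinct first derivatives of a Gaussian are orthogonal. By (3) and the local central limit theorem, the Gram matrix is
$$c\,\omega(y)^2(2-t/r^2)^{-d/2-1}(\mathrm{Id}+o(1)),$$
uniformly in $y,t$. Differences and time derivatives of $\beta$ are $O(\omega/r)$. So this is a frame with $\varphi\asymp\omega$.

Under (B), $|M_T|+\|\varphi_TX_T\|_2\le r^C\sum_{|e|>r^{1+\varepsilon}}\omega(e)|X_T(e)|$. The mean of the right side is smaller than every power of $r$.

**Frame for (A).** Take $T=r^{2+\varepsilon}$ and $\mu=r^{-2-\varepsilon/2}$. Choose $m$ in Lemma 6 with $\varepsilon(Q-d)>5(d+3)$. Define a cochain $\phi$ from $\Phi$ by replacing derivatives of $G$ with differences of $G_\mu=\int_0^\infty\mathrm e^{-\mu s}p_s\,ds$. Then $\Delta\phi=\mu\phi$ outside $B(0,m)$.

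Integrating (3) on $\mathbb Z^d$ and periodizing gives $\|\phi\|_1\le C$ and
$$|\partial^*\phi|\le C(1+|y|)^{-Q},\qquad|\nabla\partial^*\phi|\le C(1+|y|)^{-Q-1}.$$
In the zone $r/4\le|y|\le r^{1+\varepsilon/5}$ we have $\mu|y|^2\to0$ and $|y|/n\to0$. There, the local central limit theorem and dominated convergence give $\partial^*\phi=\mathrm d\Phi+o(|y|^{-Q})$.

Let $\chi$ be a $C/r$-Lipschitz cutoff, equal to $0$ on $B(0,r/4)$ and to $1$ outside $B(0,r/2)$. Put
$$\omega=1-\chi+r^{-d-3}(1+|y|/r)^{-d},\qquad\beta_t(y,I)=\mathrm e^{-\mu t}\big(\chi r^Q\partial^*\phi(y,I)\ \oplus\ \omega\,\mathbf e_I\big).$$
The first summand vanishes for $|y|\le r/4$, and is $o(\omega)$ for $|y|\ge r^{1+\varepsilon/5}$. Lemma 6 applies in between. Since $\eta<2/(d-k)\le1$, this is a frame, with $\varphi_t^2$ a constant multiple of $\mathrm e^{-2\mu t}(\chi^2(r/|y|)^{2Q}+\omega^2)$.

Take $M_0=r^Q\langle X_0,\phi\rangle\oplus0$. Under (A), the first component of $M_t$ equals $\mathrm e^{-\mu t}r^Q\langle X_t,\phi\rangle$. As $\mu T=r^{\varepsilon/2}$, this quantity at time $T$ and $\|\varphi_TX_T\|_2$ have negligible means. Under (A), the term $1-\chi$ contributes nothing to the second component. The rest of that component has variance at most $Cr^{-d-6}T\le r^{-d}$. ∎

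*Proof of Proposition 5.* Let $v(L,t)$ be the probability that $B(y,L)$ is vacant at time $t$. For large $L\le dn$, define $R$ and $r$ by $L=R^{1+\varepsilon}$ and $R=r^{1+3\varepsilon}$. Let $t\ge R^2$.

Assume the implication (B) at scale $R$, ending at time $t$. Assume also the implications (A) at scale $r$, at all points of an $r/4$-net of $B(y,3L)$ and all times in $\frac{r^2}2\mathbb Z\cap[t-R^2,t]$. There are at most $r^{C\varepsilon}$ of these. For $\varepsilon$ small compared with $c_1$, they all hold with probability at least $1-L^{-c}$.

Suppose $B(y,L)$ is vacant at time $t$. By (B), $B(y,3R)\times[t-R^2/2,t]$ is vacant. One round of (A) increases the radius of a vacant cylinder by $r$, and shortens each end by at most $r^{2+\varepsilon}$. Since $(2L/r)\,r^{2+\varepsilon}=o(R^2)$, we reach radius $2L$ at time $t-R^2/4$. Hence
$$v(L,t)\le v(2L,t-R^2/4)+L^{-c}.$$
Iterate until the ball covers the torus. The total time used is $O(n^{2/(1+\varepsilon)})=o(n^{2-\varepsilon})$. The errors are summable, and zero is absorbing. ∎

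**Lemma 8.** In both cases of Theorem 3, $\mathbb P(X_{n^2T}=0)\to0$.

*Proof.* In case 2 the homology class is nonzero. In case 1, choose a Fourier mode $\phi$ with $\mathcal X_0(\phi)\ne0$, and put $r=n^{1/(d+1)}$. The mean of $[X_r](\phi)$ tends to $\mathcal X_0(\phi)$. By (2) and (6), its variance is at most $Cn^{-2k-2}r^{d+1}n^k\to0$. So $X_r\ne0$ with probability tending to one.

For each type $I$ choose $i\in I$. Let $\phi^I$ be a multiple of $\mathrm e^{2\pi\mathrm iy_i/n}$ on cells of type $I\setminus i$, and zero on other cells. Then $\partial^*\phi^I$ is supported on type $I$, and we normalize its modulus to one. Put $\varphi_t=\exp(4\sin^2(\pi/n)(t-n^2T))$, which is bounded below on $[0,n^2T]$. The martingale $\varphi_t(\langle X_t,\phi^I\rangle)_I$ comes from a frame at scale $r$. Proposition 4 gives $\mathbb P(X_r\ne0,\ X_{n^2T}=0)\to0$. ∎

## 6. Uniqueness of the equilibrium

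Let $\nu$ satisfy (a)–(d). For a real cochain $\phi\in\ell^1$ and a bounded local function $f$, put
$$\chi_\phi=\mathrm e^{\mathrm i\langle X,\phi\rangle},\qquad h_f(\phi)=\nu(f\chi_\phi),\qquad h=h_1.$$
By truncation, (b) extends to $f\chi_\phi$ and to $\langle X,\phi\rangle^2$. The latter gives
$$\frac d{ds}\nu\big(\langle X,P_s\phi\rangle^2\big)=-\sum_\tau\nu(|w_\tau|)\,(\partial^*P_s\phi)_\tau^2 .$$
Let $\Pi$ be the orthogonal projection onto the closure of $\operatorname{im}\partial$ in $\ell^2$. Integrating and using (c), we get $\nu(\langle X,\phi\rangle^2)\le C\|\Pi\phi\|_2^2$. Hence
$$|1-h(\phi)|\le C\|\Pi\phi\|_2.\tag{15}$$
If $w\equiv0$ then $X=P_sX$ for all $s$. So (c) and (d) imply
$$\nu(w\equiv0)=0.\tag{16}$$

### The dual process

Put $\xi=\partial^*\phi$, $\mathcal E_\tau=1-\cos\xi_\tau$ and $\mathcal E=\sum_\tau\mathcal E_\tau$. Then
$$\mathcal L\chi_\phi=-\chi_\phi\sum_\tau\big(|w_\tau|\mathcal E_\tau+\mathrm iw_\tau\sin\xi_\tau\big).\tag{17}$$
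For integers $j$, Fejér's identity says
$$|j|=\int_{-\pi}^\pi(1-\cos j\theta)\,\mathfrak n(d\theta),\qquad\mathfrak n(d\theta)=\frac{d\theta}{2\pi(1-\cos\theta)}.\tag{18}$$

Fix $\delta\in(0,1)$ and define an $\ell^1$-valued process $\phi_t$. Between jumps, $\dot\phi=-\partial\sin\xi$. It jumps by $\theta\,\partial\tau$ at rate $\mathcal E_\tau\,\mathfrak n(d\theta)$, restricted to
$$\delta_t<|\theta|\le\pi,\qquad\delta_t=\delta\mathrm e^{-t}/(1+\mathcal E).$$
The total rate is bounded when $t$ and $\|\phi\|_2$ are bounded, and the drift of $\|\phi\|_2^2$ is at most $C\|\phi\|_2^2$. So there is no explosion. **This process does not depend on $\nu$.**

By (17), (18) and $1-\cos j\theta\le j^2(1-\cos\theta)$, the drift of $h_f(\phi_t)$ is
$$\nu(f\mathcal L\chi_{\phi_t})+O(\|f\|_\infty\delta\mathrm e^{-t}).$$
Write $X^\tau$ for the state after $\tau$ fires. Since $\nu(\mathcal L(f\chi_\phi))=0$,
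$$|\nu(f\mathcal L\chi_\phi)|\le\sum_\tau\nu\big(|w_\tau|\,|f(X^\tau)-f(X)|\big).$$
Thus every $h_f$ has bounded drift, and $h$ has drift $O(\delta\mathrm e^{-t})$. Consequently $h(\phi_t)$ converges almost surely to a limit $h_\infty$, and
$$|h(\phi_0)-\mathbb Eh_\infty|\le C\delta,\qquad\mathbb E\int_0^\infty\Gamma(h)\,dt<\infty,\tag{19}$$
where
$$\Gamma(K)=\sum_\tau\mathcal E_\tau\int_{|\theta|>\delta_t}|K(\phi+\theta\partial\tau)-K(\phi)|^2\,\mathfrak n(d\theta).$$

Let $\mathcal S=\{\int_0^\infty\mathcal E\,dt=\infty\}$. We show below that $h_\infty=\mathbf 1_{\mathcal S^c}$. Then (19) gives $|h(\phi_0)-\mathbb P(\mathcal S^c)|\le C_\nu\delta$. Letting $\delta\to0$ shows that any two laws satisfying (a)–(d) have the same characteristic function.

### On $\mathcal S^c$, the limit is one

The sum $Z_t$ of the jumps is an $\ell^2$-valued local martingale with $d\langle Z\rangle\le C\mathcal E\,dt$. It therefore converges on $\mathcal S^c$. The speed between jumps is at most $C\sqrt{\mathcal E}$, so $\sup_{s\le1}\|\phi_{t+s}-\phi_t\|_2\to0$. Since $\sqrt{\mathcal E}$ is Lipschitz on $\ell^2$, we get $\mathcal E\to0$.

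Hence $\xi_t\to2\pi z$ in $\ell^2$, for a finitely supported integer cochain $z$ with $\partial^*z=0$. As $k+1<d$, the compactly supported cohomology $H_c^{k+1}(\mathbb R^d;\mathbb Z)$ vanishes. So $z=\partial^*z'$ for a finitely supported integer cochain $z'$.

Put $\psi_t=\phi_t-2\pi z'$, so that $h(\psi_t)=h(\phi_t)$. Put $g_t=\partial(\partial^*\psi_t-\sin\partial^*\psi_t)$. Eventually $\|g_t\|_2\le C\mathcal E$, so $\|g_t\|_2$ is integrable. Duhamel's formula reads
$$\Pi\psi_t=P_t\Pi\psi_0+\int_0^tP_{t-s}g_s\,ds+\int_0^tP_{t-s}\,dZ_s.$$
The first two terms tend to zero, because $P_t\to0$ strongly on $\ell^2$. For the third, stop $Z$ at the time $t'$ when $\int\mathcal E$ reaches a given level. The second moment is then at most $C\,\mathbb E\int_0^{t\wedge t'}p_{2(t-s)}(0)\,\mathcal E\,ds$, which tends to zero. Thus $\Pi\psi_t\to0$ in probability on $\mathcal S^c$, and (15) gives $h_\infty=1$.

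### On $\mathcal S$, the limit is zero

Let $t_j$ be the first jump after time $j$ with $|\theta|\ge1$. It is almost surely finite on $\mathcal S$. Translate so that its plaquette $\tau_0$ is based at the origin; this does not change $h$. We treat the finitely many types of $\tau_0$ separately. For a bounded function $K$ of the translated state, write $K\approx0$ if
$$\mathbb E\Big[\mathbf 1_{t_j<\infty}\int_0^1|K(\phi_{t_j+s})|\,ds\Big]\to0\qquad(j\to\infty).$$

The map $\theta\mapsto h(\phi+\theta\partial\tau)$ is Lipschitz uniformly in $\phi$, and $\delta_t\to0$. So (19) implies, for each fixed $\tau$ and $\theta$,
$$\mathcal E_\tau(\phi)\big(h(\phi+\theta\partial\tau)-h(\phi)\big)\approx0.\tag{20}$$

Let $\mathcal Z$ be the class of products of some $h_f$ with a trigonometric polynomial in finitely many $\xi_\tau$. It contains the function in (20), and is closed under shifts by $\theta\partial\tau$. Its members are uniformly Lipschitz along these shifts. They also have bounded drift, by the product rule, the symmetry of $\mathfrak n$, and $\int\theta^2\,\mathfrak n(d\theta)<\infty$.

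If $K\in\mathcal Z$ and $K\approx0$, Itô's formula for $s(1-s)|K(\phi_{t_j+s})|^2$ gives, on $\{t_j<\infty\}$,
$$\mathbb E\int_0^1s(1-s)\Gamma(K)\,ds\le C\,\mathbb E\int_0^1|K|\,ds\to0 .$$
Arguing as for (20), we obtain the rule
$$K\in\mathcal Z,\ K\approx0\quad\Longrightarrow\quad\mathcal E_\tau(\phi)K(\phi+\theta\partial\tau)\approx0.\tag{21}$$

Choose plaquettes $\tau_0,\dots,\tau_m$, with consecutive ones distinct and sharing a face. Such a sequence can cover any finite set. Put $\phi^{(i)}=\phi+\sum_{l<i}\theta_l\partial\tau_l$. Apply (21) repeatedly to (20), and telescope:
$$\prod_{i=0}^m\mathcal E_{\tau_i}(\phi^{(i)})\cdot\big(h(\phi^{(m+1)})-h(\phi)\big)\approx0.$$

Now take the $\theta_i$ independent and uniform on $[-\pi,\pi]$, and use dominated convergence. For $i\ge1$, the angle $\xi_{\tau_i}(\phi^{(i)})$ is uniform modulo $2\pi$, since it contains $\pm\theta_{i-1}$. The factors with $i\ge1$ are thus bounded away from zero in probability, uniformly in $\phi$. Hence
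$$\mathcal E_{\tau_0}(\phi)\,\mathbb E_\theta\big|h(\phi^{(m+1)})-h(\phi)\big|\approx0.$$
Averaging the characters gives $|\mathbb E_\theta h(\phi^{(m+1)})|\le\nu(w_{\tau_0}=\dots=w_{\tau_m}=0)$. By (16), this can be made arbitrarily small. Therefore $\mathcal E_{\tau_0}h\approx0$.

Given the past before $t_j$ and the plaquette $\tau_0$, the jump size has a fixed density. So $\mathcal E_{\tau_0}(\phi_{t_j})$ has conditional mean at least $c>0$. As $\mathcal E_{\tau_0}$ has bounded drift, $\int_0^1\mathcal E_{\tau_0}(\phi_{t_j+s})\,ds$ has conditional mean at least $c'>0$. Since $h(\phi_t)$ converges, we conclude that $\mathbb E[\mathbf 1_{t_j<\infty}|h(\phi_{t_j-})|]\to0$. Thus $h_\infty=0$ on $\mathcal S$, and uniqueness is proved. ∎

## 7. Proofs of Theorems 2 and 3

Take a walk as in either case of Theorem 3, and extend it periodically to $\mathbb Z^d$. Fix $t>0$ and a smooth positive function $f$ on the unit torus. As in the one-block argument of [12], let $\nu_n$ be the random probability measure proportional to
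$$\int_0^{n^2t}\sum_yf(y/n)\,\delta_{X_u(\cdot+y)}\,du .$$
By (5), these random measures are tight, and local functions of polynomial growth pass to the limit. Any subsequential limit $\nu$ almost surely satisfies (a)–(d):

- Property (a) follows from (5) and the smoothness of $f$.
- For (b), let $g$ be a cylinder indicator. Its $f$-weighted spatial average is bounded and has jumps $O(n^{-d})$. Dynkin's formula, divided by $n^2t$, gives $\nu_n(\mathcal Lg)\to0$. There are countably many $g$ prescribing finitely many values, and truncation extends the identity to all bounded local functions.
- For (c), (5) gives $\mathbb E\,\nu((P_sX)(e)^2)\le C/(1+s)$. By translation invariance, $\nu((P_sX)(e)^2)$ decreases in $s$.
- Property (d) follows from Proposition 5 and Lemma 8.

This proves existence in Theorem 2. By §6, the limit is unique and hence deterministic. Uniqueness implies invariance under lattice symmetries, and (16) gives $\sigma^2>0$. Theorem 2 is proved.

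By linearity, for every smooth $f$ and every type $I$,
$$n^{-d-2}\int_0^{n^2t}\sum_yf(y/n)\,|w_{(y,I)}(u)|\,du\longrightarrow\sigma^2t\int f\quad\text{in probability}.\tag{22}$$

For a smooth $(k+1)$-form $\beta$, consider the martingale
$$W^n_t(\beta)=n^{k-d/2}\sum_\tau N_\tau(n^2t)\int_{\tau/n}\beta .$$
Its jumps tend to zero uniformly. By (22), its bracket tends to $\sigma^2t\|\beta\|_{L^2}^2$. The martingale central limit theorem [13, Theorem 7.1.4] gives $W^n\Rightarrow\sigma W$, jointly for finitely many forms.

Let $Y^n$ be the field in Theorem 3, and let $\phi=\mathrm e^{2\pi\mathrm ip\cdot y}\mathrm dy^J$. By (2) and Stokes' theorem,
$$Y^n_t(\phi)=\mathrm e^{-\omega_nt}Y^n_0(\phi)+\int_0^t\mathrm e^{-\omega_n(t-u)}\,dW^n_u(\mathrm d\phi),\tag{23}$$
where $\omega_n=4n^2\sum_i\sin^2(\pi p_i/n)\to4\pi^2|p|^2$.

In case 1, $Y_0^n=0$, so any finite family of modes converges to that of (1).

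In case 2, letting time tend to infinity in (2), as in Lemma 2, gives $\mathbb E|Y^n_0(\phi)|^2\le C$. The modes with $p=0$ vanish. Start (23) at time $-S$, let $n\to\infty$, and then let $S\to\infty$. Any finite family of modes converges to that of the stationary solution.

In both cases, integration by parts in (23), Doob's inequality and (5) give
$$\mathbb E\sup_{t\le T}|Y^n_t(\phi)|^2\le C_T(1+|p|^2).\tag{24}$$
The Fourier tails are therefore uniformly small in $H^{-s}$ for $s>d/2+1$. Theorem 3 follows. ∎

For the corollary, write $[X_{n^2t}]=[P_{n^2t}X_0]+n^{d/2-k}Y^n_t$. The first term converges to $\mathrm e^{t\Delta}\mathcal X_0$, so Theorem 3 settles $k\le d-2$. The bound (24) uses only Lemma 2, and so also settles $k=d-1$ for $d\ge3$. The case $d=2$ is Theorem 4.

## 8. Proof of Theorem 4

Harmonic 1-chains on this torus are translation invariant. Since $\|X_0\|_1\le Cn$, the harmonic part $H$ of $X_0$ satisfies $\|H\|_\infty\le C/n$ and $\|H\|_2\le C$.

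Orient the faces coherently and write $X_t=H+\partial g_t$. Here $g_0$ has mean zero, and a firing of $\tau$ subtracts $\operatorname{sgn}(w_\tau)$ from $g(\tau)$. The two-dimensional Sobolev inequality gives $\|g_0\|_2\le C\|\partial g_0\|_1\le Cn$.

**Flat norm.** Each edge lies in two faces, so $\|w\|_1\le2\|X\|_1\le2\|X\|_2^2$. The drift of $\|g\|_2^2$ is therefore
$$-2\langle g,w\rangle+\|w\|_1=2\|H\|_2^2-2\|X\|_2^2+\|w\|_1\le2\|H\|_2^2 .$$
So $\|g_t\|_2^2+2\|H\|_2^2(2n^2T-t)$ is a nonnegative supermartingale on $[0,2n^2T]$. On this interval,
$$\mathbb E\|g_t\|_2^2\le Cn^2,\qquad\mathbb P\big(\sup_t\|g_t\|_2\ge un\big)\le C/u^2.$$
The current $[H]$ has bounded mass, and $[g_t]$ has mass at most $C\|g_t\|_2/n$. This proves the flat-norm bound.

**The noise vanishes.** We have $dg=-\partial^*\partial g\,dt+dN$. The operator $-\partial^*\partial$ generates simple random walk on the dual graph, whose return probability at time $t$ is at least $c/(1+t)$. By the Itô isometry,
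$$Cn^2\ge\mathbb E\|g_t\|_2^2\ge c\int_0^t\frac{\mathbb E\|w_u\|_1}{1+t-u}\,du.$$
Integrating over $t\le2n^2T$ gives $\int_0^{n^2T}\mathbb E\|w_u\|_1\,du\le Cn^4/\log n$. Each firing changes $[X](\phi)$ by $O(n^{-2})$. The martingale part of $[X_{n^2t}](\phi)$ thus has variance $O(1/\log n)$.

**The drift.** The centres of the three faces adjacent to $\tau$ lie at distance $2/(\sqrt3\,n)$ from its centre, at equal angles. Taylor expansion gives
$$n^2\sum_{\tau'\sim\tau}\Big(\int_{\tau'}\mathrm d\phi-\int_\tau\mathrm d\phi\Big)=\int_\tau\mathrm d\Delta\phi+O(n^{-3}).$$
The same identity holds for squares of side $1/n$. Also $[H](\Delta\phi)=O(1/n)$, being a Riemann sum of a function with zero mean. So the drift of $[X_{n^2t}](\phi)$ is
$$[X_{n^2t}](\Delta\phi)+O\big(n^{-1}+n^{-2}\|g_{n^2t}\|_2\big).$$
Gronwall's lemma gives the asserted convergence for Fourier modes. The flat-norm bound extends it to all smooth forms. ∎
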